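\documentclass[11pt,twoside]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\BR}{{\bf R}}
\newcommand{\lieg}{{\mathfrak g}}
\newcommand{\liep}{{\mathfrak p}}
\newcommand{\Rho}{{\mathsf P}}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\let\Cal\mathcal

\newenvironment{Pf}{\medskip\noindent{\bf Proof: }}{$\diamondsuit$\medskip}

\begin{document}
\title[Sharp regularity for strongly essential symmetry]{The sharp regularity threshold for almost-Grassmannian structures with strongly essential symmetry}
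\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $m,n\geq2$ we construct an infinite-dimensional family of nowhere flat $C^{1,1}$ almost-Grassmannian structures on the closed manifold $\Gr(m,n)$, invariant under a strongly essential flow. We then prove that every $C^2$ structure with a strongly essential automorphism is flat on an open set having the higher-order fixed point in its closure. This extends the $C^1$ examples of \v Cap and Melnick and answers their question about maximal regularity. We also give torsion-free examples, and we prove the flatness statement for smooth parabolic geometries of every simple type.
\end{abstract}

\maketitle

\section{Introduction}

Like projective and conformal structures, almost-Grassmannian structures are irreducible parabolic geometries. Fix $m,n\geq2$. An \emph{$(m,n)$-almost-Grassmannian structure} on a manifold $M^{mn}$ identifies $TM$ with $\Cal E^*\otimes\Cal F$, where $\Cal E$ and $\Cal F$ are vector bundles of ranks $m$ and $n$, and $\Lambda^m\Cal E\otimes\Lambda^n\Cal F$ is trivialized. The model is the variety $\Gr(m,n)$ of $m$-planes in $\BR^{m+n}$, and a structure locally isomorphic to it is called \emph{flat}. Type $(2,2)$ is conformal geometry in split signature. Torsion-free structures of type $(2,n)$ occur on the solution spaces of certain systems of second-order ODEs \cite{Gro}.

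A local automorphism is \emph{strongly essential} at $x_0$ if it fixes $x_0$, has the identity as derivative there, and is not the identity near $x_0$. One then calls $x_0$ a \emph{higher-order fixed point}. The second derivative at $x_0$ is encoded by a map $Z\in\Hom(\BR^n,\BR^m)$, the \emph{isotropy}. On the model every $Z\neq0$ occurs. For smooth geometries, such symmetries are known in many cases to force flatness on an open set with $x_0$ in its closure:

\begin{itemize}
\item For flows of projective structures this is due to Nagano and Ochiai \cite{NO}, and for flows of conformal structures to Frances and Melnick \cite{FM}.
\item \v Cap and Melnick proved it for flows of torsion-free structures of type $(2,n)$ \cite[Thm 3.1]{CM1}. Melnick and Neusser removed the assumption on the torsion \cite[Thm 1.3]{MN}. In type $(m,n)$ their results cover the extreme ranks $1$ and $\min(m,n)$ of $Z$.
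\item Kruglikov and The \cite{KT2} treated vector fields with vanishing $1$-jet on torsion-free parabolic geometries, on parabolic contact geometries, and on several other classes.
\item For isolated higher-order fixed points, Erickson \cite{E1} obtained semi-global results from a single automorphism, by studying holonomy.
\end{itemize}

In \cite[Thm 1.1]{CM2}, \v Cap and Melnick showed that some regularity is needed. For $n\geq3$ they constructed an $(n-1)$-parameter family of $C^1$ structures on a dense open subset of $\Gr(2,n)$. These are invariant under a strongly essential flow, yet not flat on any open set with $x_0$ in its closure. They also showed that, for $C^2$ structures of this type, such a flow makes one of the two basic invariants, the harmonic curvature, vanish on an open set. The argument of \cite{MN} for the other invariant, the harmonic torsion, needs more derivatives. Whether there are counterexamples of regularity higher than $C^1$ is left open in \cite[Sec 4]{CM2}.

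\subsection{Our results}

We locate the threshold exactly, in every type. Denote by $\theta_0$ the standard structure on $\Gr(m,n)$. The regularity conventions are those of \cite{CM2} and are recalled in Section \ref{sec.coframes}.

\begin{theorem}\label{thm.ex}
Let $m,n\geq2$, and let $\{z^t\}<\SL(m+n,\BR)$ be a strongly essential flow on $\Gr(m,n)$ with isotropy of rank one. There is an infinite-dimensional vector space of endomorphism fields $\Phi$ such that, for each $\Phi\neq0$ in it, $\theta_0\circ(\Id+\Phi)$ is an almost-Grassmannian structure on all of $\Gr(m,n)$ which:
\begin{itemize}
\item is $C^{1,1}$, and is real-analytic off a submanifold of codimension $m+n-1$;
\item is invariant under $\{z^t\}$;
\item is not flat on any nonempty open set.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm.C2}
Let $m,n\geq2$. If a $C^2$ almost-Grassmannian structure of type $(m,n)$ admits a local automorphism that is strongly essential at $x_0$, then it is flat on an open set $W$ with $x_0\in\overline W$.
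\end{theorem}

Thus counterexamples exist with bounded second derivatives, and never with continuous ones. Theorem \ref{thm.C2} needs only one automorphism and allows isotropy of any rank. For intermediate ranks it appears to be new even for smooth structures. The set $W$ cannot in general be taken to contain $x_0$ (Proposition \ref{prop.smooth}).

The examples of \cite{CM2} have nonzero harmonic torsion and, as remarked there, do not come from path geometries. A second construction shows that the threshold is the same without torsion.

\begin{theorem}\label{thm.tf}
For each $n\geq2$ there is an infinite-dimensional family of torsion-free, nowhere flat $C^{1,1}$ structures of type $(2,n)$ on $\BR^{2n}$. Each is the solution space of a system of second-order ODEs, and admits an $n$-parameter local group of $C^{2,1}$ automorphisms whose nontrivial elements are strongly essential at $0$.
\end{theorem}

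The proof of Theorem \ref{thm.C2} starts from Erickson's idea \cite{E1} of comparing the holonomy of a loop with that of its iterates. In his setting the iterates shrink to a point. Here they converge to loops in the fixed set, so the curvature is pulled back from that set by a limit map. The derivative of the limit map is unbounded near $x_0$, while the torsion and curvature of a $C^2$ structure are bounded. This forces them to vanish. For smooth geometries the argument is much shorter and works in all types.

\begin{theorem}\label{thm.par}
Let $M$ be connected and carry a smooth Cartan geometry modeled on $(G,P)$, with $\lieg$ simple and $P$ parabolic. If a nonzero infinitesimal automorphism induces a vector field on $M$ with vanishing $1$-jet at $x_0$, then the curvature vanishes on an open set with $x_0$ in its closure.
\end{theorem}

\begin{remark}
Theorem \ref{thm.par} needs none of the restrictions on the model, the torsion or the isotropy made in \cite{MN,KT2}. For higher gradings, the term ``strongly essential'' is also used for the weaker condition that the isotropy lie in the nilradical of $\liep$. That condition does not imply flatness \cite[Prop 5.3.2]{KT1}.
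\end{remark}

\section{Background}

\subsection{The model and local coframes}\label{sec.coframes}

Let $G=\SL(m+n,\BR)$, and let $P$ be the stabilizer of $\BR^m$, so that $\Gr(m,n)=G/P$. Block matrices give the grading $\lieg=\lieg_{-1}\oplus\lieg_0\oplus\lieg_1$, with $\lieg_{-1}=\Hom(\BR^m,\BR^n)$ and $\lieg_1=\Hom(\BR^n,\BR^m)$. The block-diagonal subgroup is $G_0$. For $(A,B)\in\lieg_0$, $\xi\in\lieg_{-1}$ and $\Upsilon\in\lieg_1$,
$$[(A,B),\xi]=B\xi-\xi A,\qquad[\xi,\Upsilon]=(-\Upsilon\xi,\xi\Upsilon).$$

Unimodular local frames of $\Cal E$ and $\Cal F$ turn a structure into a $\lieg_{-1}$-valued \emph{coframe} $\theta$. A diffeomorphism $h$ is a local isomorphism if locally $h^*\theta'=\Ad(g^{-1})\theta$ for a $G_0$-valued function $g$. The structure is $C^k$ if $M$ and the bundles are $C^{k+1}$ and the coframes are $C^k$. Isomorphisms are then taken to be $C^{k+1}$. A $C^1$ structure is $C^{1,1}$ if the first derivatives of its coframes are locally Lipschitz. Our assertions of non-flatness exclude all $C^2$ local isomorphisms with the model.

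Let $\partial$ and $\partial^*$ be the Kostant differential and codifferential on $\Lambda^*\lieg_{-1}^*\otimes\lieg$. We use the following consequences of Kostant's theorem, valid for $m,n\geq2$ (see \cite[Secs 3.3, 4.1]{CS}):
\begin{itemize}
\item[(a)] the kernel of $\partial$ on $\lieg_{-1}^*\otimes\lieg_0$ consists of the maps $[\,\cdot\,,\Upsilon]$ with $\Upsilon\in\lieg_1$;
\item[(b)] $\partial$ is injective on $\lieg_{-1}^*\otimes\lieg_1$ and on $\Lambda^2\lieg_{-1}^*\otimes\lieg_1$;
\item[(c)] $\ker\partial^*$ is a $P$-invariant complement to $\operatorname{im}\partial$.
\end{itemize}

\subsection{Two obstructions to flatness}

The \emph{torsion} of a $\lieg_0$-valued one-form $\gamma=(A,B)$ is $d\theta+[\gamma,\theta]=d\theta+B\wedge\theta+\theta\wedge A$. A structure is \emph{torsion-free} if locally this vanishes for some $\gamma$. Part (1) of the next lemma is essentially \cite[Lemma 2.3]{CM2}.

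\begin{lemma}\label{lem.test}
Let $\theta$ be a smooth coframe that is flat as a $C^1$ structure. Let $\xi,\eta$ be tangent vectors at a point, and let $I\subset\BR^n$ be the sum of the images of $\theta(\xi)$ and $\theta(\eta)$.
\begin{enumerate}
\item $d\theta(\xi,\eta)$ maps $\ker\theta(\xi)\cap\ker\theta(\eta)$ into $I$.
\item If $\gamma=(A,B)$ is smooth and has zero torsion, then $(dB+B\wedge B)(\xi,\eta)$ has image in $I$.
\end{enumerate}
\end{lemma}

\begin{Pf}
Locally $\theta=\Ad(g^{-1})dX$, with $X$ of class $C^2$ and $g$ of class $C^1$. The continuous form $(\hat A,\hat B)=g^{-1}dg$ has zero torsion. On a vector $v$ in the common kernel, $d\theta(\xi,\eta)$ therefore takes the value $\theta(\eta)\hat A(\xi)v-\theta(\xi)\hat A(\eta)v$. This proves (1).

In (2), fact (a) gives $\hat B=B+\theta\Upsilon$ for a continuous function $\Upsilon$. As distributions, $d\hat B+\hat B\wedge\hat B=0$, which expands to
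$$dB+B\wedge B=\theta\wedge(d\Upsilon+A\Upsilon-\Upsilon B-\Upsilon\theta\Upsilon).$$
Extend $\xi,\eta$ to vector fields on which $\theta$ is constant. The right side, evaluated on these fields, is killed by every covector that annihilates $I$.
\end{Pf}

\subsection{The Cartan connection of a $C^2$ structure}

Let $\theta$ be a $C^2$ coframe on a convex coordinate domain $U$. Consider forms $\omega_U=\theta+\gamma+\Rho$, where $\gamma$ is $\lieg_0$-valued and $C^1$, and $\Rho$ is $\lieg_1$-valued and continuous. The curvature of $\omega_U$ modulo $\lieg_1$ is the continuous two-form
$$\bar K=(d\theta+[\gamma,\theta])+(d\gamma+\tfrac12[\gamma,\gamma]+[\theta,\Rho]).$$
On $\Cal G=U\times P$ put $\omega=\Ad(p^{-1})\omega_U+p^{-1}dp$. Each $u=(x,p)\in\Cal G$ defines a frame $\xi\mapsto u\xi$ of $T_xM$, through $\omega_u$ and $\lieg_{-1}\cong\lieg/\liep$. The function
$$\bar\kappa(u)(\xi,\eta)=\Ad(p^{-1})\bar K(u\xi,u\eta)\in\lieg/\lieg_1$$
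is continuous on $\Cal G$.

The following is \cite[Prop 2.4]{CM2} in type $(2,n)$, $n\geq3$. We recall the standard construction \cite{CSS,CS} in order to count derivatives in all types.

\begin{proposition}\label{prop.cartan}
One can choose $\omega_U$ so that local automorphisms of the structure lift locally to $P$-equivariant $C^1$ maps of $\Cal G$ preserving $\omega$.
\end{proposition}

\begin{Pf}
Impose the $P$-invariant condition $\partial^*\bar K=0$. By (a) and (c), its first component determines $\gamma$ algebraically from $\theta$ and $d\theta$, up to a term $[\theta,\Upsilon]$. So there is a $C^1$ solution $\gamma$. By (b) and (c), the second component then determines a unique, continuous $\Rho$.

Pull back $\omega_U$ by a $C^3$ automorphism. After a $C^2$ gauge transformation in $G_0$, the result is another solution with the same $\theta$ and the same regularity. The two forms $\gamma$ differ by $[\theta,\Upsilon]$ with $\Upsilon$ of class $C^1$. The gauge transformation $e^\Upsilon$ makes them agree, and then the forms $\Rho$ agree by uniqueness. (The transformation law of $\bar K$ under $e^\Upsilon$ involves only first derivatives of $\Upsilon$, and follows from the smooth case by approximation.)
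\end{Pf}

\subsection{Holonomy of a continuous connection}

All paths will be piecewise $C^1$. For a path $\beta$ in $U$, let $\Gamma_\beta\in G$ be the final value of the solution of the linear equation $\Gamma^{-1}\Gamma'=\omega_U(\beta')$ starting at $\Id$. For smooth connections, compare (1) below with \cite[Lemma 2.7]{E2}.

\begin{lemma}\label{lem.hol}
\begin{enumerate}
\item On paths of bounded length in a compact subset of $U$, the map $\beta\mapsto\Gamma_\beta$ is bounded and uniformly continuous for the uniform distance.
\item Let $f:(\BR^2,0)\to U$ be a $C^1$ germ, and let $\ell_\epsilon$ be the image of the boundary loop of $[0,\epsilon]^2$. Then $\epsilon^{-2}\log\Gamma_{\ell_\epsilon}$ converges modulo $\lieg_1$ to $\bar K(\partial_1f(0),\partial_2f(0))$ as $\epsilon\to0$.
\item If $\bar K=0$ on an open set, then the structure is flat there.
\end{enumerate}
\end{lemma}

\begin{Pf}
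(1) Boundedness is Gronwall's inequality. For a smooth connection, the variation of $\Gamma_\beta$ along a linear homotopy is bounded by a constant times the uniform distance of the two paths. On the given class of paths, $\Gamma_\beta$ is a Lipschitz function of $\omega_U$ in the uniform norm. Approximating $\omega_U$ by smooth forms gives the claim.

(2) Writing $\omega(\sigma)=\omega_U(\ell_\epsilon'(\sigma))$, we have
$$\log\Gamma_{\ell_\epsilon}=\int\omega(\sigma)\,d\sigma+\frac12\iint_{\sigma<\sigma'}[\omega(\sigma),\omega(\sigma')]\,d\sigma\,d\sigma'+O(\epsilon^3).$$
By continuity the second term is $\epsilon^2[\omega_U(\partial_1f(0)),\omega_U(\partial_2f(0))]+o(\epsilon^2)$. Modulo $\lieg_1$, the first term is the integral of the $C^1$ form $\theta+\gamma$, and Stokes' theorem applies.

(3) The distributional curvature of $\omega_U$ is $K_1=d\Rho+[\gamma,\Rho]$, a distribution of order at most one. Differentiating the $\lieg_0$-component of $\bar K=0$ gives the Bianchi identity $[\theta,K_1]=0$. As $\theta$ is $C^2$, fact (b) yields $K_1=0$.

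The mollifications $\omega_\epsilon$ of $\omega_U$ now have curvature $\frac12([\omega_\epsilon,\omega_\epsilon]-[\omega_U,\omega_U]_\epsilon)$, which tends to zero locally uniformly. Hence $\Gamma_\ell=\Id$ for contractible loops $\ell$, and locally $\omega_U=\Gamma^{-1}d\Gamma$ for a $C^1$ map $\Gamma$ with values near $\Id$. Factor $\Gamma=e^Xge^\Upsilon$ according to the grading. Then
$$\theta=\Ad(g^{-1})dX,\qquad\gamma=g^{-1}dg+[\theta,\Upsilon].$$
The second equation shows that $g$ is $C^2$. The first then shows that $X$ is a $C^3$ local isomorphism to the model.
\end{Pf}

\section{The strongly essential flow in coordinates}\label{sec.flow}

\subsection{The standard chart}

The map $X\mapsto e^XP$ identifies $\lieg_{-1}$ with an open subset of $\Gr(m,n)$, on which $dX$ is a coframe for $\theta_0$. Let $Z\in\lieg_1$ have rank $r\geq1$, and put $z^t=e^{tZ}$. Choose bases of $\BR^m$ and $\BR^n$ so that
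$$Z=\blk{\Id_r}000,\qquad\text{and write}\qquad X=\blk abcd,\quad X_0=\blk{\Id_r}000\in\lieg_{-1}.$$
Blocks of size zero are allowed. Where $\Id+tZX$ is invertible,
$$e^{tZ}e^X=e^{z^tX}p_t(X),\qquad z^tX=X(\Id+tZX)^{-1},\qquad p_t(X)\in P.$$
The derivative $Dz^t(X)$ is the action of $p_t(X)$ on $\lieg/\liep$. The generator of the flow is $\zeta(X)=-XZX$.

For invertible $a$, put $y=ca^{-1}$ and $w=d-ca^{-1}b$. We regard $w$ also as the element of $\lieg_{-1}$ with this lower right block and zeros elsewhere. Then
\begin{equation}\label{eq.flow}
z^tX=w+\begin{pmatrix}\Id\\y\end{pmatrix}(\Id+ta)^{-1}\begin{pmatrix}a&b\end{pmatrix}.
\end{equation}
Let $\Omega=\{X:a+a^{T}>0\}$. For $t\geq0$ the flow preserves $\Omega$. As $t\to\infty$ it converges on $\Omega$, locally uniformly with all derivatives, to the map $\pi_0(X)=w$. This map has constant rank $(m-r)(n-r)$, and
\begin{equation}\label{eq.dpi}
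D\pi_0(X)\xi=\xi_d-y\xi_b-(\xi_c-y\xi_a)a^{-1}b.
\end{equation}
Also $z^t(sX_0)=\frac s{1+ts}X_0$ for $s,t\geq0$. Using operator norms, define the convex set
$$\Cal C_\epsilon=\{(a,b,y):a+a^T>0,\ |a|<\epsilon,\ |b|<\epsilon,\ |y|<1\}.$$

\begin{lemma}\label{lem.length}
Let $X(\sigma)$ be a path along which $w$ is constant and $(a,b,y)$ traces a segment in $\Cal C_\epsilon$. Then $\len(z^tX)\leq C\epsilon$ for all $t\geq0$, where $C$ does not depend on $\epsilon$, $t$ or the path.
\end{lemma}

\begin{Pf}
Since $|(\Id+ta)^{-1}|\leq1$, the entries of $z^tX-w$ are bounded by $2\epsilon$. By \eqref{eq.flow} they are rational functions of $\sigma$ of degree at most $r+1$. So each has a bounded number of intervals of monotonicity.
\end{Pf}

\subsection{Rank one}\label{sec.rankone}

Let $r=1$. Then $z^t$ adds $t$ times the $(m+1)$st coordinate of $\BR^{m+n}$ to the first. Let $p_J$ denote the Pl\"ucker coordinates, and let $\psi$ be the vector of those $p_J$ for which $1\notin J$ or $m+1\in J$. These coordinates are invariant under $z^t$. Their common zero set is
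$$SF=\{E\in\Gr(m,n):e_1\in E\subset\ker e^{m+1}\},$$
a submanifold of codimension $m+n-1$ consisting of fixed points. In the standard chart $SF=\{a=0,\,b=0,\,c=0\}$, and the entries of $a,b,c$ are, up to sign, components of $\psi$.

The basis $(e_{m+1},e_2,\dots,e_m,-e_1,e_{m+2},\dots,e_{m+n})$ defines a second affine chart
\begin{equation}\label{eq.Y}
Y=(Y_{ij})=\blk{-1/a}{b/a}{c/a}{w}.
\end{equation}
Here $dY$ is a coframe for $\theta_0$, and $\zeta=-\partial_{11}$, where $\partial_{ij}=\partial/\partial Y_{ij}$. Let $p_0$ and $p_1$ be the Pl\"ucker coordinates for $J=\{2,\dots,m+1\}$ and $J=\{3,\dots,m+2\}$. The chart \eqref{eq.Y} has domain $\{p_0\neq0\}$. With the normalization $p_0=1$ we have $p_1=\pm Y_{22}$, and every $Y_{ij}$ other than $Y_{11}$ is, up to sign, a component of $\psi$.

\section{Invariant deformations and their non-flatness}

\subsection{An invariant endomorphism field}

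We keep the notation of Section \ref{sec.rankone}; the flow of Theorem \ref{thm.ex} is conjugate to this one. Let $f$ be a real-analytic function of $\psi\neq0$ with $f(s\psi)=s^{-2}f(\psi)$ for all $s\neq0$. On $\Gr(m,n)\setminus SF$ define
$$\alpha=f(\psi)\,(p_0\,dp_1-p_1\,dp_0),\qquad\Phi=\Phi_f=\alpha\otimes\zeta.$$
These do not depend on the scaling of the Pl\"ucker coordinates. Put $\Phi=0$ on $SF$. The deformations of \cite{CM2} are sums of terms of this shape, with a denominator adapted to one chart. The use of $\psi$ is what makes the construction global.

\begin{proposition}\label{prop.reg}
$\theta_0\circ(\Id+\Phi)$ is a $\{z^t\}$-invariant $C^{1,1}$ almost-Grassmannian structure on $\Gr(m,n)$, real-analytic off $SF$.
\end{proposition}

\begin{Pf}
Since $\psi$, $p_0$ and $p_1$ are invariant, $\alpha$ is invariant and $\alpha(\zeta)=0$. So $\Phi$ is invariant and $\Phi^2=0$, and $\Id+\Phi$ is invertible.

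It remains to estimate $\Phi$ near $SF$. After permuting the indices other than $1$ and $m+1$, any given point of $SF$ lies in the standard chart. The coordinates $p_0,p_1$ are then still minors of $\binom{\Id}{X}$ that use row $m+1$ and omit row $1$. Let $\Cal I$ be the ideal generated by the entries of $a,b,c$. Expansion along the first column gives $p_i\in aP_i(d)+\Cal I^2$, with $P_i$ a polynomial in the entries of the block $d$. Consequently the coefficients of $p_0\,dp_1-p_1\,dp_0$ lie in $\Cal I^2$. So do those of $\zeta=-XZX$.

Put $\rho=|(a,b,c)|$, with the Euclidean norm. Since $|\psi|\geq\rho$, the derivatives of order $j$ of $f(\psi)$ are locally $O(\rho^{-2-j})$. Those of $\Phi$ are therefore $O(\rho^{2-j})$. Hence $\Phi$ is $C^1$, and its second derivatives are locally bounded off $SF$. As $SF$ has codimension at least three, $\Phi$ is $C^{1,1}$.
\end{Pf}

\subsection{Non-flatness}\label{sec.nonflat}

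In the chart \eqref{eq.Y} we have $\Phi=F\,dY_{22}\otimes\partial_{11}$, where $F=\pm f(\psi)$ does not depend on $Y_{11}$. With $E_{ij}$ the elementary matrices, the deformed coframe is
\begin{equation}\label{eq.thetaF}
\theta=dY+F\,dY_{22}\,E_{11}.
\end{equation}

\begin{lemma}\label{lem.F}
Let $F$ be smooth and independent of $Y_{11}$. On any open set where \eqref{eq.thetaF} is flat, $\partial_{32}F=0$ if $n\geq3$; $\partial_{23}F=0$ if $m\geq3$; and $\partial_{21}^2F=0$ if $m=n=2$.
\end{lemma}

\begin{Pf}
Put $\eta=\partial_{22}-F\partial_{11}$, so that $\theta(\eta)=E_{22}$. If $n\geq3$, then $\theta(\partial_{32})=E_{32}$ and $d\theta(\partial_{32},\eta)=(\partial_{32}F)E_{11}$. Both $E_{32}$ and $E_{22}$ kill $e_1$, and their images span $\langle e_2,e_3\rangle$. Lemma \ref{lem.test}(1) gives $\partial_{32}F=0$. The case $m\geq3$ follows by transposition.

If $m=n=2$, the forms
$$A=-(\partial_{12}F)\,dY_{22}\,E_{21},\qquad B=(\partial_{21}F)\,dY_{22}\,E_{12}$$
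have zero torsion, and $(dB+B\wedge B)(\partial_{21},\eta)=(\partial_{21}^2F)E_{12}$. The images of $\theta(\partial_{21})$ and $\theta(\eta)$ are both $\langle e_2\rangle$, so Lemma \ref{lem.test}(2) applies.
\end{Pf}

We can now prove Theorem \ref{thm.ex}. Suppose $\theta_0\circ(\Id+\Phi_f)$ is flat on a nonempty open set. This set meets the dense chart \eqref{eq.Y}. By Lemma \ref{lem.F} and analyticity, $F$ is everywhere an affine function of one of $Y_{32}$, $Y_{23}$, $Y_{21}$. But $|F|\leq C|\psi|^{-2}$ tends to zero as that variable tends to infinity. So $F=0$, and $\Phi_f=0$.

Finally, the choices $f=p_0^{2j}|\psi|^{-2j-2}$, $j\geq0$, give the linearly independent functions $F=\pm|\psi|^{-2j-2}$. The space of all $\Phi_f$ is therefore infinite-dimensional. With Proposition \ref{prop.reg}, this completes the proof.

\subsection{Smooth examples}

The next statement is the analog of a Lorentzian example of Frances \cite[Sec 6]{Fr}. Let $x_0$ be the origin of the standard chart.

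\begin{proposition}\label{prop.smooth}
Some $\{z^t\}$-invariant open neighborhood of $x_0$ carries a smooth, $\{z^t\}$-invariant structure which is not flat on any neighborhood of $x_0$.
\end{proposition}

\begin{Pf}
Let $x_j=j^{-2}E_{11}+j^{-1}(E_{12}+E_{21})$ in the standard chart. Then $x_j\to x_0$, while $Y_{12}(x_j)=Y_{21}(x_j)=j$ and $Y_{22}(x_j)=-1$. Choose smooth functions $F_j$ of the coordinates other than $Y_{11}$, supported within distance $1/3$ of their values at $x_j$, and violating the condition of Lemma \ref{lem.F} at $x_j$. The supports are disjoint.

By \eqref{eq.Y}, the closure in $\Gr(m,n)$ of the support of $\Phi_j=F_j\,dY_{22}\otimes\partial_{11}$ contains, outside the chart, only points of
$$N=\{a=0,\ b=0,\ c=0,\ |X+E_{22}|\leq1/3\}.$$
This is a compact subset of $SF\setminus\{x_0\}$. So $\Phi_j$ extends smoothly by zero to $M=\Gr(m,n)\setminus N$. For sufficiently small $\epsilon_j>0$, the sum $\Phi=\sum\epsilon_j\Phi_j$ converges in $C^\infty(M)$. The structure $\theta_0\circ(\Id+\Phi)$ is invariant, and is not flat near any $x_j$.
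\end{Pf}

\subsection{Torsion-free examples}

We prove Theorem \ref{thm.tf}. Let $H:\BR^n\to\BR$ be positively homogeneous of degree two, real-analytic off $0$, and not a quadratic form; for example $H(v)=v_1^4/|v|^2$. Subscripts on $H$ denote partial derivatives, and repeated indices are summed. On $\BR^{2n}=\{(y,v)\}$ define a coframe by its two columns:
$$\theta^1=dy,\qquad\theta^2=dv+v\,\alpha,\qquad\text{where }\alpha=\tfrac12H_i(v)\,dy^i.$$
The coefficients of $v\alpha$ are homogeneous of degree two in $v$, hence $C^{1,1}$.

\emph{Torsion.} Put $A=\operatorname{diag}(0,-\alpha)$ and $B^k_i=\frac12v^kH_{ij}\,dy^j$. These forms extend continuously by zero to $v=0$. Euler's identity $v^iH_{ij}=H_j$ gives
$$\operatorname{tr}B=\alpha,\qquad B\wedge\theta^1=0,\qquad B\wedge\theta^2=-v\,d\alpha.$$
Since $d\theta^2=\theta^2\wedge\alpha+v\,d\alpha$, the $\lieg_0$-valued form $(A,B)$ has zero torsion.

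\emph{Non-flatness.} At a point with $v\neq0$, take $e\in\BR^n$ not parallel to $v$. Define $\xi,\eta$ by $\theta(\xi)=(0,e)$ and $\theta(\eta)=(e,0)$. Then $dy(\xi)=0$, and
$$(dB+B\wedge B)^k_i(\xi,\eta)=\tfrac12\bigl(e^kH_{ij}e^j+v^kH_{ijl}e^je^l\bigr).$$
If the structure is flat on a nonempty open set, Lemma \ref{lem.test}(2) shows that all $H_{ijl}$ vanish on a nonempty open set. Then $H$ is a quadratic form by analyticity, a contradiction.

\emph{Automorphisms.} To $(y,v)$ attach the curve
$$\sigma\longmapsto\bigl(y+\sigma v,\ \sigma+\tfrac12H(v)\sigma^2\bigr)\in\BR^n\times\BR,\qquad\sigma\text{ near }0.$$
With $z$ denoting the last coordinate, these are the graphs of the solutions of
$$\frac{d^2y}{dz^2}=-H\Bigl(\frac{dy}{dz}\Bigr)\frac{dy}{dz},$$
and $(y,v)$ are the initial data at $z=0$. (For the twistor correspondence behind this construction, and related smooth systems, see \cite{Gro,CDT}.)

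Put $L=\frac12v\otimes dH$, so that $L^2=HL$. A variation $(\dot y,\dot v)$ preserves, to first order, incidence with the point of parameter $\sigma$ exactly when
$$0=\dot y+\sigma\dot v-\frac{\sigma^2}{1+\sigma H}L\dot v=\dot y+\sigma(\Id+\sigma L)^{-1}\dot v.$$
Multiplying by $\Id+\sigma L$, we see that such variations form the plane $\Pi_\sigma=\ker(\theta^1+\sigma\theta^2)$.

For $\lambda\in\BR^{n*}$, the shear $(y,z)\mapsto(y,z+\lambda(y))$ permutes our curves. Solving a quadratic equation for the new intersection with $z=0$, we find that it acts on initial data near $0$ by
$$h_\lambda(y,v)=\Bigl(y-\frac{2\lambda(y)\,v}{1+\lambda(v)+\mu},\ \frac v\mu\Bigr),\qquad\mu=\sqrt{(1+\lambda(v))^2-2H(v)\lambda(y)}.$$
These maps form a local action of $\BR^{n*}$. Each component of $h_\lambda-\Id$ is $v$ times an analytic function of $(\lambda(y),\lambda(v),H(v))$ vanishing at $0$. By homogeneity of $H$, the third derivatives are locally bounded off $v=0$, and $h_\lambda$ is $C^{2,1}$. Also $Dh_\lambda(0)=\Id$, and $h_\lambda$ is nontrivial near $0$ if $\lambda\neq0$.

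Since shears preserve incidence, $Dh_\lambda$ takes each $\Pi_\sigma$, for small $\sigma$, to a plane of the same family. A linear automorphism of $\Hom(\BR^2,\BR^n)$ doing so for three values of $\sigma$ is a tensor product of linear maps. Indeed, after changes of basis in $\BR^2$ it preserves $\{\theta^1=0\}$, $\{\theta^2=0\}$ and $\{\theta^1=\theta^2\}$. Near the identity such a map lies in $\Ad(G_0)$. So $h_\lambda$ is an automorphism near $0$, and Theorem \ref{thm.tf} is proved.

\section{Flatness of $C^2$ structures}\label{sec.C2}

Let $h$ be as in Theorem \ref{thm.C2}. Take $\Cal G=U\times P$ and $\omega$ as in Proposition \ref{prop.cartan}, and put $u_0=(x_0,\Id)$. We restrict $h$ to a small neighborhood of $x_0$ which it maps into $U$, and denote its lift also by $h$. Since $Dh(x_0)=\Id$, after multiplying the lift by a central element we have
$$h(u_0)=u_0e^Z,\qquad Z\in\lieg_1.$$
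A Euclidean norm on $\lieg$ makes $|\omega|$ a continuous Riemannian metric on $\Cal G$, preserved by $h$. Fix $\delta>0$ so that the closed $\delta$-ball $\Cal K$ about $u_0$ is compact and lies over the domain of $h$.

Because $\omega$ is only continuous, we cannot assume that exponential curves are unique. We use only Peano's existence theorem.

\begin{lemma}
$Z\neq0$.
\end{lemma}

\begin{Pf}
We use Bochner's averaging. If $Z=0$, then $h$ preserves small balls about $u_0$. In coordinates, $Dh^k(u)=\omega_{h^ku}^{-1}\omega_u$ is then within $1/2$ of the identity, for all $k\geq0$ and all $u$ in a small convex neighborhood of $u_0$. There the averages $H_N=N^{-1}\sum_{k=0}^{N-1}h^k$ satisfy $|H_N(u')-H_N(u)|\geq|u'-u|/2$. But $H_N(hu)-H_N(u)=(h^Nu-u)/N$ tends to $0$. So $h$ is the identity near $u_0$, contrary to assumption.
\end{Pf}

From now on we use the notation of Section \ref{sec.flow} for this $Z$.

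\subsection{Admissible paths and the limit map}

A path $u(\sigma)$ from $u_0$ is \emph{horizontal} if $\omega(u')\in\lieg_{-1}$. Its \emph{development} is $X(\sigma)=\int_0^\sigma\omega(u')$, and has the same length as $u$. If $\beta$ is the projection of $u$ to $U$, and $\beta_\sigma=\beta|_{[0,\sigma]}$, then
\begin{equation}\label{eq.lift}
u(\sigma)=\bigl(\beta(\sigma),\ \Gamma_{\beta_\sigma}^{-1}e^{X(\sigma)}\bigr).
\end{equation}
By Peano's theorem, a horizontal path can be prolonged so as to realize any given prolongation of its development, provided the total length is less than $\delta$.

\begin{definition}
A horizontal path is \emph{admissible} if its development $X$ consists of a segment from $0$ to some $sX_0$, $s>0$, followed by a path in $\Omega$, and if $\sup_{k\geq0}\len(z^kX)<\delta$.
\end{definition}

Let $u$ be admissible, and put $u_k(\sigma)=h^k(u(\sigma))\,p_k(X(\sigma))^{-1}$. Since $h$ preserves $\omega$, the form $\omega$ takes the same values on $u_k'$ as the Maurer--Cartan form does on the derivative of $e^{kZ}e^Xp_k(X)^{-1}=e^{z^kX}$. So $u_k$ is horizontal from $u_0$, with development $z^kX$ (compare \cite[Prop 2.1]{CM1}). By induction on $k$, every $u_k$ is defined and stays in $\Cal K$. In terms of frames,
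\begin{equation}\label{eq.Dh}
Dh^k\circ u(\sigma)=u_k(\sigma)\circ Dz^k(X(\sigma)).
\end{equation}

The maps $z^k$ are uniformly Lipschitz near each point of $\Omega$. Hence, if $\beta$ is prolonged by a sufficiently short path, the horizontal lift is still admissible. Let $\sigma_0$ be the parameter at which the initial segment ends. The length of $u_k|_{[0,\sigma_0]}$ is $O(1/k)$.

\begin{lemma}\label{lem.limit}
Let $u:[0,1]\to\Cal G$ be admissible. Along a subsequence, $h^k$ converges in $C^1$ on a neighborhood of $\beta([\sigma_0,1])$ to a map $\pi$ of constant rank, and $u_k(\sigma)$ converges to a frame $u_\infty(\sigma)$. For $\sigma\geq\sigma_0$,
\begin{equation}\label{eq.Dpi}
D\pi\circ u(\sigma)=u_\infty(\sigma)\circ D\pi_0(X(\sigma)).
\end{equation}
\end{lemma}

\begin{Pf}
Fix $\sigma\geq\sigma_0$. For $x$ in a small coordinate ball about $\beta(\sigma)$, let $\beta^x$ be $\beta_\sigma$ followed by the straight segment to $x$. Its horizontal lift is admissible. The endpoints $u^x$ of this lift and $X^x$ of its development depend continuously on $x$. By \eqref{eq.Dh},
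$$Dh^k(x)=u^x_k\circ Dz^k(X^x)\circ(u^x)^{-1},\qquad u^x_k\in\Cal K.$$
So $Dh^k$ is bounded on the ball, independently of $k$. Cover $\beta([\sigma_0,1])$ by finitely many such balls, and pass to a subsequence along which $h^k$ converges uniformly on them.

The paths $h^k\beta^x$ have bounded lengths, and their initial segments shrink to $x_0$. They therefore converge uniformly, and uniformly in $x$. By \eqref{eq.lift} and Lemma \ref{lem.hol}(1), the frames $u^x_k$ converge uniformly in $x$. Since $Dz^k\to D\pi_0$, the derivatives $Dh^k$ converge uniformly too. The limit formula gives \eqref{eq.Dpi}, and shows that $\pi$ has the same rank as $\pi_0$ at every point.
\end{Pf}

We interpret $\pi\beta$ as the constant $x_0$ on $[0,\sigma_0]$.

\begin{lemma}\label{lem.loops}
Let $\sigma\geq\sigma_0$, let $\ell$ be a sufficiently short loop at $\beta(\sigma)$, and put $\tilde\ell=\beta_\sigma\ell\beta_\sigma^{-1}$. Then $\Gamma_{\tilde\ell}=\Gamma_{\pi\tilde\ell}$.
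\end{lemma}

\begin{Pf}
As $h^k$ preserves $\omega$ and takes $u_0$ to $u_0e^{kZ}$,
$$\Gamma_{h^k\tilde\ell}=e^{kZ}\,\Gamma_{\tilde\ell}\,e^{-kZ}.$$
The loops $h^k\tilde\ell$ have bounded lengths and lie in the projection of $\Cal K$, so the left side is bounded. The right side is polynomial in $k$, hence constant. Now pass to the limit along the subsequence, using Lemma \ref{lem.hol}(1).
\end{Pf}

\subsection{Comparison of curvature along a fiber}

Choose $\epsilon_0$ with $C\epsilon_0<\delta/2$, for $C$ as in Lemma \ref{lem.length}. Call an admissible path \emph{good} if $\sup_k\len(z^kX)<\delta/2$ and the endpoint of $X$ has $(a,b,y)\in\Cal C_{\epsilon_0}$. Let $W\subset U$ be the set of endpoints of the projections of good paths. It is open. For small $s>0$, any horizontal path whose development is the segment from $0$ to $sX_0$ is good. So $x_0\in\overline W$. By Lemma \ref{lem.hol}(3), Theorem \ref{thm.C2} will follow once we show that $\bar K=0$ on $W$.

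Fix a good path with projection $\beta$. From here on $x$, $u$ and $X$ denote the endpoints of $\beta$, of the path and of its development. Put $w=\pi_0(X)$ and
$$\Cal Y=\left\{\blk ab{ya}{yb}:(a,b,y)\in\Cal C_{\epsilon_0}\right\}.$$
Then $w+\Cal Y$ contains $X$ and lies in the fiber $\pi_0^{-1}(w)$.

Fix $\xi,\eta\in\lieg_{-1}$, and a $C^1$ germ $f:(\BR^2,0)\to(U,x)$ whose partial derivatives at $0$ are $u\xi$ and $u\eta$. With $\ell_\epsilon$ as in Lemma \ref{lem.hol}(2), put
$$\Lambda_\epsilon=\epsilon^{-2}\log\Gamma_{\beta\ell_\epsilon\beta^{-1}}\in\lieg.$$

\begin{lemma}\label{lem.compare}
For each $X'\in w+\Cal Y$ there is $u'\in\Cal K$, with $u'=u$ if $X'=X$, having the following property. Whenever $D\pi_0(X')\xi'=D\pi_0(X)\xi$ and $D\pi_0(X')\eta'=D\pi_0(X)\eta$,
$$\Ad(e^{-X'})\Lambda_\epsilon\longrightarrow\bar\kappa(u')(\xi',\eta')\quad\text{in }\lieg/\lieg_1,\text{ as }\epsilon\to0.$$
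\end{lemma}

\begin{Pf}
Join $X$ to $X'$ by a segment in the coordinates $(a,b,y)$, keeping $w$ fixed, and prolong the good path accordingly. The result is admissible by Lemma \ref{lem.length}. Let $u'=(x',p')$ be its endpoint and $\beta'=\beta\varphi$ its projection.

Apply Lemma \ref{lem.limit} to the prolonged path. By \eqref{eq.Dpi}, $\pi$ is constant along $\varphi$. The length of $u_k$ over $\varphi$ tends to zero, so $u_\infty$ is constant there as well. Hence $D\pi(u'\xi')=D\pi(u\xi)$ and $D\pi(u'\eta')=D\pi(u\eta)$.

We claim that there is a $C^1$ germ $f':(\BR^2,0)\to(U,x')$ with partial derivatives $u'\xi'$ and $u'\eta'$ at $0$, and with $\pi f'=\pi f$. By the constant rank theorem, $\varphi$ can be cut into finitely many arcs, each lying in a $C^1$ chart in which $\pi$ is a linear projection. In such a chart, move the germ from one end of the arc to the other by a translation along the fiber. In the last chart, add a linear map with values in the fiber direction to adjust the derivative. This proves the claim.

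Let $\ell'_\epsilon$ be the loops defined by $f'$. The images under $\pi$ of $\beta\ell_\epsilon\beta^{-1}$ and $\beta'\ell'_\epsilon\beta'^{-1}$ agree up to pauses. By Lemma \ref{lem.loops} the two loops have the same holonomy. Since $\Gamma_{\beta'}=e^{X'}p'^{-1}$ by \eqref{eq.lift},
$$\Ad(e^{-X'})\Lambda_\epsilon=\Ad(p'^{-1})\,\epsilon^{-2}\log\Gamma_{\ell'_\epsilon}.$$
Now apply Lemma \ref{lem.hol}(2).
\end{Pf}

\subsection{Vanishing of the curvature}

\begin{lemma}\label{lem.alg}
Let $\Cal S\subset\lieg_{-1}$ have $0$ in its closure, and suppose the images of its elements span $\BR^n$. If $\Lambda\in\lieg$ satisfies $\Ad(e^{-w-Y})\Lambda\in\lieg_1$ for all $Y\in\Cal S$, then $\Lambda=0$.
\end{lemma}

\begin{Pf}
Letting $Y\to0$ shows that $\Upsilon=\Ad(e^{-w})\Lambda$ lies in $\lieg_1$. The $\lieg_0$-component of $\Ad(e^{-Y})\Upsilon$ is $(\Upsilon Y,-Y\Upsilon)$. So $\Upsilon$ vanishes on the image of every $Y\in\Cal S$.
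\end{Pf}

The set $\Cal Y$ satisfies these hypotheses. Thus the linear maps $\Ad(e^{-X'}):\lieg\to\lieg/\lieg_1$, for $X'\in w+\Cal Y$, have no common kernel, and the same is true of finitely many of them. Vectors $\xi',\eta'$ as in Lemma \ref{lem.compare} always exist, because $D\pi_0(X')$ maps onto the lower right block. It follows that $\Lambda_\epsilon$ converges to some $\Lambda\in\lieg$, and that
\begin{equation}\label{eq.key}
\Ad(e^{-X'})\Lambda\equiv\bar\kappa(u')(\xi',\eta')\mod\lieg_1
\end{equation}
for all $X',u',\xi',\eta'$ as in that lemma.

\begin{proposition}
If $v=D\pi_0(X)\xi$ has rank at most one, then $\Lambda=0$.
\end{proposition}

\begin{Pf}
If $v=0$, take $\xi'=0$ in \eqref{eq.key} and apply Lemma \ref{lem.alg} with $\Cal S=\Cal Y$.

Otherwise write $v=v_1v_2^T$, with nonzero column vectors $v_1\in\BR^{n-r}$ and $v_2\in\BR^{m-r}$. For a small nonzero $q\in\BR^r$, put $b=qv_2^T$ and $c_0=v_1q^T/|q|^2$, so that $c_0b=v$. For $|y|<1$ and small $s>0$, take
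$$X'=w+\blk{s\Id}b{sy}{yb},\qquad\xi'=\blk00{-sc_0}0,\qquad\eta'=\blk000{D\pi_0(X)\eta}.$$
By \eqref{eq.dpi}, these satisfy the conditions of Lemma \ref{lem.compare}. As $\bar\kappa$ is bounded on $\Cal K$, the right side of \eqref{eq.key} is $O(s)$. Letting $s\to0$ gives
$$\Ad(e^{-w-Y})\Lambda\in\lieg_1\qquad\text{for }Y=\blk0b0{yb}.$$
The image of this $Y$ is spanned by $(q,yq)$. As $q$ and $y$ vary, these vectors span $\BR^n$, and the matrices $Y$ accumulate at $0$. So $\Lambda=0$ by Lemma \ref{lem.alg}.
\end{Pf}

Taking $X'=X$, $\xi'=\xi$ and $\eta'=\eta$ in \eqref{eq.key}, we conclude that $\bar\kappa(u)(\xi,\eta)=0$ whenever $D\pi_0(X)\xi$ has rank at most one. Such $\xi$ span $\lieg_{-1}$, and $\eta$ is arbitrary. Hence $\bar K=0$ at $x$. This proves Theorem \ref{thm.C2}.

\section{Smooth parabolic geometries}

We prove Theorem \ref{thm.par}. Let $(\Cal G\to M,\omega)$ be the Cartan geometry, and $\kappa:\Cal G\to\Lambda^2(\lieg/\liep)^*\otimes\lieg$ its curvature function. Write $\lieg=\lieg_{-\nu}\oplus\dots\oplus\lieg_\nu$ for the grading, and $\lieg_-$ and $\liep_+$ for its negative and positive parts.

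\subsection{The isotropy}

Fix $u_0$ over $x_0$, and let $Z$ be the value of $\omega$ on the infinitesimal automorphism at $u_0$. It is nonzero because $M$ is connected. Vanishing of the $1$-jet means that $Z\in\liep$ and $[Z,\lieg]\subset\liep$. By invariance of the Killing form, $Z$ centralizes $\liep_+$. A homogeneous element of degree $j$ centralizing $\liep_+$ generates an ideal contained in degrees at most $j$. Since $\lieg$ is simple, $Z\in\lieg_\nu$. The time-one map $h$ is defined near $x_0$ and satisfies $h(u_0)=u_0e^Z$. This is all that we will use.

By the graded Jacobson--Morozov theorem, there is $X_0\in\lieg_{-\nu}$ such that $Z$, $A=[Z,X_0]$ and $X_0$ form an $\mathfrak{sl}_2$-triple. Let $\lieg^{[j]}$ be the eigenspaces of $\ad A$. Since $(\ad Z)^3=0$, the eigenvalues are at most $2$, so $\lieg^{[j]}$ commutes with $Z$ for $j>0$. Since $[X_0,\lieg_-]=0$, the eigenvalues on $\lieg_-$ are nonpositive, and $\mathfrak c=\lieg_-\cap\lieg^{[0]}$ commutes with $Z$. In particular $\lieg^{[j]}\subset\liep$ for $j>0$. Let $\pr:\lieg/\liep\cong\lieg_-\to\mathfrak c$ be the projection along the other eigenspaces.

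\subsection{An identity for the curvature}

For $g\in\exp\lieg_-$ write $e^{tZ}g=(z^tg)\,p_t(g)$, with $z^tg\in\exp\lieg_-$ and $p_t(g)\in P$, wherever this is possible. Fix a small $s>0$, and put
$$s_k=\frac s{1+ks},\qquad t_k=\frac k{1+ks},\qquad a_k=e^{\log(1+ks)A}.$$
A computation in $\SL(2,\BR)$ gives $e^{kZ}e^{sX_0}=e^{s_kX_0}a_ke^{t_kZ}$, as in \cite[Prop 2.12]{CM1}. Note that $t_k\to1/s$, and that $\Ad(a_k)\to\pr$ on $\lieg_-$. For $Y\in\lieg_-$ sufficiently small, depending on $s$, and $g=e^{sX_0}e^Y$, we obtain
\begin{equation}\label{eq.general}
z^kg=e^{s_kX_0}\,a_k(z^{t_k}e^Y)a_k^{-1},\qquad p_k(g)=a_k\,p_{t_k}(e^Y).
\end{equation}
So $z^kg$ converges to some $g_\infty$, and the action of $p_k(g)$ on $\lieg/\liep$ converges to a linear map $\Pi$.

Let $u=\exp(\exp(u_0,sX_0),Y)$ be the endpoint of the broken exponential path, which develops from $\Id$ to $g$. As $s$ and $Y$ vary, the projections of these points $u$ cover an open set with $x_0$ in its closure. We show that $\kappa(u)=0$.

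As in Section \ref{sec.C2}, the point $u_k=h^k(u)p_k(g)^{-1}$ is the endpoint of a path from $u_0$ whose development is the image under $z^k$ of the original one. By \eqref{eq.general} these paths are uniformly short, so all $u_k$ are defined. The first piece shrinks to $u_0$. The $\omega$-velocity of the second piece converges uniformly to a function with values in $\mathfrak c$. Hence $u_k$ converges to the endpoint $u_\infty$ of a path from $u_0$ with $\omega$-velocity in $\mathfrak c$. Since $\mathfrak c$ commutes with $Z$, uniqueness for ODEs gives $h(u_\infty)=u_\infty e^Z$.

Invariance and equivariance of $\kappa$ give, with $p_k=p_k(g)$,
$$\Ad(z^kg)\,\kappa(u_k)(p_k\xi,p_k\eta)=\Ad(e^{kZ})\Ad(g)\,\kappa(u)(\xi,\eta).$$
The left side converges and the right side is polynomial in $k$. Both are therefore constant, and
\begin{equation}\label{eq.pullback}
\Ad(g)\,\kappa(u)(\xi,\eta)=\Ad(g_\infty)\,\kappa(u_\infty)(\Pi\xi,\Pi\eta).
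\end{equation}

\subsection{Vanishing at the fixed points}

For normal irreducible geometries and flows, the following is contained in \cite[Thm 1.1]{MN}.

\begin{lemma}\label{lem.fixed}
If $h(u_0)=u_0e^Z$, then $\kappa(u_0)=0$.
\end{lemma}

\begin{Pf}
Take $Y=0$ in \eqref{eq.pullback}. Then $g_\infty=\Id$ and $u_\infty=u_0$. Also $\Pi=\pr$, because $e^{Z/s}$ acts trivially on $\lieg/\liep$. Letting $s\to0$ gives
$$\kappa(u_0)(\xi,\eta)=\kappa(u_0)(\pr\xi,\pr\eta).$$
Thus $\Cal N=\{\xi\in\lieg:\kappa(u_0)(\xi,\cdot)=0\}$ contains $\liep$ and all $\lieg^{[j]}$ with $j\neq0$.

Let $j>0$ and $\Upsilon\in\lieg^{[j]}$. Then $\Upsilon$ lies in $\liep$ and commutes with $Z$, so the frame $u_0e^\Upsilon$ also satisfies the hypothesis of the lemma. By equivariance, $\Cal N$ contains $\Ad(e^\Upsilon)\lieg^{[-j]}$. Differentiating in $\Upsilon$, it contains $[\lieg^{[j]},\lieg^{[-j]}]$. Hence $\Cal N$ contains the nonzero ideal
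$$\bigoplus_{j\neq0}\lieg^{[j]}\oplus\sum_{j>0}[\lieg^{[j]},\lieg^{[-j]}].$$
Since $\lieg$ is simple, $\Cal N=\lieg$.
\end{Pf}

Lemma \ref{lem.fixed} applies equally at $u_\infty$. So the right side of \eqref{eq.pullback} vanishes, and $\kappa(u)=0$. This proves Theorem \ref{thm.par}.

\begin{thebibliography}{99}

\bibitem{CM1} A. \v Cap and K. Melnick, \emph{Essential Killing fields of parabolic geometries}, Indiana Univ. Math. J. \textbf{62} (2013); arXiv:1208.5510.

\bibitem{CM2} A. \v Cap and K. Melnick, \emph{$C^1$ deformations of almost-Grassmannian structures with strongly essential symmetry}, arXiv:1902.01801.

\bibitem{CS} A. \v Cap and J. Slov\'ak, \emph{Parabolic Geometries I: Background and General Theory}, Math. Surveys Monogr. 154, Amer. Math. Soc., 2009.

\bibitem{CSS} A. \v Cap, J. Slov\'ak and V. Sou\v cek, \emph{Invariant operators on manifolds with almost Hermitian symmetric structures, II. Normal Cartan connections}, Acta Math. Univ. Comenian. \textbf{66} (1997).

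\bibitem{CDT} S. Casey, M. Dunajski and P. Tod, \emph{Twistor geometry of a pair of second order ODEs}, Comm. Math. Phys. \textbf{321} (2013); arXiv:1203.4158.

\bibitem{E1} J. W. Erickson, \emph{Holonomy of parabolic geometries near isolated higher-order fixed points}, SIGMA \textbf{22} (2026), 084; arXiv:2406.05497.

\bibitem{E2} J. W. Erickson, \emph{A Myers--Steenrod type theorem for Cartan geometries}, arXiv:2612.10007.

\bibitem{Fr} C. Frances, \emph{Causal conformal vector fields, and singularities of twistor spinors}, Ann. Global Anal. Geom. \textbf{32} (2007).

\bibitem{FM} C. Frances and K. Melnick, \emph{Formes normales pour les champs conformes pseudo-riemanniens}, Bull. Soc. Math. France \textbf{141} (2013).

\bibitem{Gro} D. A. Grossman, \emph{Torsion-free path geometries and integrable second order ODE systems}, Selecta Math. (N.S.) \textbf{6} (2000).

\bibitem{KT1} B. Kruglikov and D. The, \emph{The gap phenomenon in parabolic geometries}, J. Reine Angew. Math. \textbf{723} (2017); arXiv:1303.1307.

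\bibitem{KT2} B. Kruglikov and D. The, \emph{Jet-determination of symmetries of parabolic geometries}, Math. Ann. \textbf{371} (2018); arXiv:1604.07149.

\bibitem{MN} K. Melnick and K. Neusser, \emph{Strongly essential flows on irreducible parabolic geometries}, Trans. Amer. Math. Soc. \textbf{368} (2016); arXiv:1410.4647.

\bibitem{NO} T. Nagano and T. Ochiai, \emph{On compact Riemannian manifolds admitting essential projective transformations}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{33} (1986).

\end{thebibliography}

\end{document}
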